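\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\spe}{\operatorname{sp}}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hochschild homology and infinite Grothendieck groups]{Admissible subcategories with zero Hochschild homology and infinite Grothendieck group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semiorthogonal decompositions, quasi-phantom categories, algebraic cycles.}
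\subjclass[2020]{Primary 14F08; Secondary 14C35, 14C25.}

\begin{abstract}
We construct an admissible subcategory of the derived category of a smooth complex projective fourfold whose Hochschild homology is zero, whose topological $K$-groups are finite, and whose Grothendieck group is not finitely generated. The $K$-motive of this category is torsion, and we show that no example with torsion $K$-motive exists in smaller dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results.}
Let $X$ be a smooth projective variety over $\bC$ and let $\cA\subset D^b(X)$ be a nonzero admissible subcategory. Gorchinskiy and Orlov (\cite{go}) call $\cA$ a \emph{quasi-phantom} if it satisfies two conditions:
\begin{equation}\label{qp}
HH_*(\cA)=0,\qquad K_0(\cA)\ \text{is finite}.
\end{equation}
Such categories were found on the Godeaux, Burniat and Beauville surfaces (\cite{bbs}, \cite{ao}, \cite{gs}), and later on many other varieties. The first condition in (\ref{qp}) can be checked by counting Betti numbers, while the second concerns algebraic cycles. It is therefore natural to ask whether the first implies the second, as it does in all the published examples known to us.

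We show that it does not. More precisely, we construct a fourfold $X$ and an admissible subcategory $\cA\subset D^b(X)$ such that
\begin{equation}\label{mainintro}
HH_*(\cA)=0,\qquad K_0(\cA)\ \text{is an infinite group of finite exponent}.
\end{equation}
The category $\cA$ is \emph{torsion}, in the sense that the class in $K_0(X\times X)$ of the projection onto $\cA$ has finite order. In particular its topological $K$-groups (\cite{bl}) are finite, and the map
$$K_0(\cA)\longrightarrow K_0^{top}(\cA)$$
has infinite kernel. Dimension four is optimal for torsion subcategories: if $\dim X\le 3$, each of them has a finite Grothendieck group.

The closest earlier results are those of Schreieder (\cite{schr}) and Alexandrou (\cite{al}). They found infinite torsion in the Griffiths groups of certain products of a surface and a threefold. Their theorems concern cycles on fivefolds and do not produce subcategories.

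We do not settle the stronger question of whether $K_*^{top}(\cA)=0$ forces $K_0(\cA)=0$. Nor do our examples bear on the rational statement that $HH_*(\cA)=0$ forces $K_0(\cA)\otimes\bQ=0$, which is a form of the generalized Bloch conjecture.

\subsection{Proofs.}
We use the surfaces $S=(C\times D)/G$ of Bauer and Catanese (\cite{bc}), where $C$ and $D$ have genus $4$ and $G=(\bZ/3)^2$. K.-S.~Lee (\cite{lee}) constructed exceptional collections of length four on them. For any smooth projective $Y$, such a collection splits four copies of $D^b(Y)$ off $D^b(S\times Y)$, and the remaining piece $\cA_Y$ is torsion.

Our classes in $K_0(\cA_Y)$ come from $D'\times Y$, where $D'$ is a reduced multiple fibre of $S\to C/G$. To detect them we let $C$ degenerate to six rational curves with dual graph $K_{3,3}$, and we take multidegrees. The idea of detecting cycles on a product by degenerating a curve factor is due to Schoen (\cite{sch}). The additional point here is that one explicit character of the group of multidegrees kills the whole exceptional collection and does not kill the multiple fibre.

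This reduces (\ref{mainintro}) to the existence of many codimension two cycles modulo $3$ on a threefold. Totaro's theorem (\cite{to}) then gives an example in dimension five. To reach dimension four we use the theorem of Diaz (\cite{di}) on products of three elliptic curves, one of which is taken to be a quotient of $D$.

\subsection{Plan of the paper.}
Section \ref{constr} lists the facts about cycles that we quote and constructs the categories $\cA_Y$. The main theorem is stated in \S\ref{mr} and proved in the rest of Section \ref{proofs}.

\section{A family of torsion categories}\label{constr}

\subsection{Torsion subcategories.}\label{tors}
Let $\cA\subset D^b(X)$ be admissible, so that $D^b(X)=\langle\cA,{}^\perp\cA\rangle$. The projection onto $\cA$ has a Fourier--Mukai kernel, namely the corresponding component of the structure sheaf of the diagonal (\cite{ku1}, Theorem 7.1). Its class $\pi_\cA\in K_0(X\times X)$ is an idempotent correspondence. It acts on $K_0(X)$, on $HH_*(X)$ and on $K^{top}_*(X)$, with images $K_0(\cA)$, $HH_*(\cA)$ and $K_*^{top}(\cA)$ (\cite{go}, \cite{ku2}, \cite{bl}).

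We call $\cA$ \emph{torsion} if $n\pi_\cA=0$ for some $n>0$. In that case all three invariants of $\cA$ are killed by $n$. Hence $HH_*(\cA)=0$, each $K_i^{top}(\cA)$ is finite, and $K_0(\cA)$ has finite exponent.

\subsection{Cycles modulo $3$.}\label{cyc}
For an abelian group $A$ we write $\overline A$ for its quotient by the torsion subgroup. The map $a\mapsto a\otimes\frac13$ induces an injection
\begin{equation}\label{third}
\overline A/3\hookrightarrow A\otimes\bQ/\bZ .
\end{equation}
Let $Z$ be a smooth projective variety over an algebraically closed subfield $k\subset\bC$. We shall use the following results.
\begin{enumerate}[(i)]
\item For every $n>0$ the $n$-torsion subgroups of $\CH^2(Z)$ and of $\CH_0(Z)$ are finite (Merkurjev--Suslin \cite{ms}, \S 18; Roitman \cite{ro}).
\item The map $\CH^2(Z)/3\to\CH^2(Z_\bC)/3$ is bijective (Lecomte \cite{lec}).
\item The group $\CH^2(Z_\bC)/3$ is infinite if $Z_\bC$ is a very general principally polarized abelian threefold (Totaro \cite{to}).
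\item The group $\CH^2(Z_\bC)/3$ is infinite if $Z_\bC$ is a very general product of three elliptic curves (Diaz \cite{di}).
\end{enumerate}
In (iv) we may take any three curves with algebraically independent $j$-invariants, because all such triples are conjugate under $\operatorname{Aut}(\bC)$. A torsion group $T$ with finite $3$-torsion has finite quotient $T/3$. So (i) and (ii) show that in cases (iii) and (iv)
\begin{equation}\label{inf}
\overline{\CH^2(Z)}/3\quad\text{is infinite.}
\end{equation}

To pass from $K$-theory to cycles we use the homomorphism
$$\kappa=c_1^2-2c_2:K_0(Z)\longrightarrow\CH^2(Z).$$
It commutes with pullbacks. For a subvariety $V$ of codimension two, $\kappa([\cO_V])=2[V]$ (\cite{fu}, Example 15.3.1). Thus the image of $\kappa$ contains $2\CH^2(Z)$.

\subsection{The surface.}\label{surf}
For $t\ne0,1$ let $C_t\subset\bP^1\times\bP^1$ be the curve of bidegree $(3,3)$ with affine equation
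\begin{equation}\label{curve}
(u^3-1)(v^3-1)=t .
\end{equation}
The group $G=\mu_3\times\mu_3$ acts on it by $(a,b)\cdot(u,v)=(au,bv)$. The quotient $C_t/G$ is the smooth rational curve $(x-1)(y-1)=t$. This curve is transverse to the four lines $x=0,\infty$, $y=0,\infty$ and avoids their points of intersection. Hence $C_t$ is smooth, and the only nontrivial stabilizers are $\mu_3\times1$ and $1\times\mu_3$. The quotient of $C_t$ by either of these subgroups is $\bP^1$, with coordinate $v$ or $u$.

Fix $s,t\in\bC\setminus\{0,1\}$. Put $C=C_t$. Let $D$ be the curve $C_s$, with the action of $G$ twisted by the automorphism $(a,b)\mapsto(ab,ab^{-1})$. The group $G$ has four subgroups of order $3$. Two of them are the stabilizers on $C$, and the other two are the stabilizers on $D$. Therefore the diagonal action on $C\times D$ is free, and we get an \'etale cover of a smooth projective surface
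$$q:C\times D\longrightarrow S=(C\times D)/G .$$

\begin{lm}\label{tate}
The rational Chow motives of $S$ and of $\bP^1\times\bP^1$ are isomorphic. In particular, $H^i(S,\cO_S)=0$ for $i>0$.
\end{lm}
\begin{proof}
For a subgroup $H\subset G$ let $e_H\in\bQ[G]$ be the averaging idempotent. For $H$ of order $3$ put $\epsilon_H=e_H-e_G$. The four elements $\epsilon_H$ and $e_G$ are orthogonal idempotents with sum $1$. They decompose $h(C)$ and $h(D)$, and hence $h(S)=(h(C)\otimes h(D))^G$.

A summand indexed by two different idempotents has no $G$-invariants, since some subgroup of $G$ acts trivially on one factor and without invariants on the other. For every $H$ of order $3$, one of $C/H$, $D/H$ is $\bP^1$, so $\epsilon_Hh(C)\otimes\epsilon_Hh(D)=0$. What remains is $h(C/G)\otimes h(D/G)$.
\end{proof}

\subsection{The categories $\cA_Y$.}\label{cat}
Exceptional collections of length four on $S$ were first constructed in \cite{lee}. We need an explicit one.

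Let $\cL$ denote the restriction of $\cO(2,-1)$ to $C$ or to $D$, with a $G$-linearization coming from $\bP^1\times\bP^1$. There is an exact sequence
$$0\to\cO(-1,-4)\to\cO(2,-1)\to\cL\to0 .$$
Its first two terms have no cohomology, so $\cL$ has none. Define line bundles $\cE_1,\dots,\cE_4$ on $S$ by descending
\begin{equation}\label{coll}
\cO\boxtimes\cO,\qquad\cL^{-1}\boxtimes\cO,\qquad\cO\boxtimes\cL^{-1},\qquad\cL^{-1}\boxtimes\cL^{-1}.
\end{equation}
Each $\cE_i$ is exceptional by Lemma \ref{tate}. If $j>i$, then $q^*(\cE_i\otimes\cE_j^{-1})$ is an exterior product with a factor $\cL$. Hence $\operatorname{RHom}(\cE_j,\cE_i)=0$.

For a smooth projective variety $Y$, define $\cA_Y$ by the semiorthogonal decomposition
$$D^b(S\times Y)=\langle\cA_Y,\ \cE_1\boxtimes D^b(Y),\dots,\cE_4\boxtimes D^b(Y)\rangle .$$
Then
\begin{equation}\label{kdec}
K_0(S\times Y)=K_0(\cA_Y)\oplus\bigoplus_{j=1}^4[\cE_j]\boxtimes K_0(Y),
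\end{equation}
and each of the last four summands is isomorphic to $K_0(Y)$.

\begin{pr}\label{istors}
The category $\cA_Y$ is torsion for every $Y$.
\end{pr}
\begin{proof}
By Lemma \ref{tate}, the spaces $K_0(S)\otimes\bQ$ and $K_0(S\times S)\otimes\bQ$ have dimensions $4$ and $16$. So (\ref{kdec}) with $Y=S$ shows that $K_0(\cA_S)$ is a torsion group. The class $\pi_{\cA_{pt}}$ is the component of $[\cO_{\Delta_S}]$ in $K_0(\cA_S)$, and therefore has finite order. Finally, $\pi_{\cA_Y}=\pi_{\cA_{pt}}\boxtimes[\cO_{\Delta_Y}]$.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Multidegrees.}\label{md}
Let $k$ be an algebraically closed field of characteristic $0$. Let $e\geq 1$, $R=k[[\tau]]$, $K=k((\tau))$ and $t=\tau^e$. Equation (\ref{curve}) defines a curve over $R$. Its special fibre is the union of the six lines
$$V_i=\{v=\omega^i\},\qquad U_i=\{u=\omega^i\},\qquad i=0,1,2,$$
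where $\omega$ is a primitive cube root of unity. At each of the nine nodes the total space has local equation $xy=\tau^e$, and it is smooth over $R$ elsewhere.

Let $\cC$ be its minimal resolution. The special fibre of $\cC$ is a reduced simple normal crossings divisor, and all its components are isomorphic to $\bP^1$. Its dual graph is $K_{3,3}$ with each edge divided into $e$ segments. Let $I$ be the set of components. Define
$$\Delta:\bZ^I\to\bZ^I,\quad \Delta(W)=\sum_{W'\in I}(W\cdot W')\,W',\qquad\Phi=\operatorname{coker}\Delta .$$
Thus $\Delta$ is the Laplacian of the dual graph. A line bundle $M$ on $\cC$ has a multidegree $\deg M=\sum_W\deg(M|_W)\,W\in\Phi$.

\begin{lm}\label{spec}
Let $Z$ be a smooth projective variety over $k$. There is a homomorphism
$$\spe:K_0(\cC_K\times_kZ)\longrightarrow K_0(Z)\otimes\Phi$$
with the following property. If $M$ is a line bundle on $\cC$ and $a\in K_0(Z_R)$ has restriction $a_0\in K_0(Z)$ to the special fibre, then
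$$\spe([M_K]\boxtimes a_K)=a_0\otimes\deg M .$$
\end{lm}
\begin{proof}
For $W\in I$ let $i_W:W\times Z\to\cC\times_kZ$ be the inclusion and $p:W\times Z\to Z$ the projection. For $\xi\in K_0(\cC\times_kZ)$ put
$$\delta_W(\xi)=p_*\big(i_W^*\xi\cdot[\cO_{\bP^1}(-1)]\big),\qquad
\delta(\xi)=\sum_W\delta_W(\xi)\otimes W\in K_0(Z)\otimes\bZ^I .$$
Clearly $\delta_W([M]\boxtimes a)=\deg(M|_W)\,a_0$.

The scheme $\cC\times_kZ$ is regular. By localization, restriction to the generic fibre is surjective on $K_0$, and its kernel is generated by the classes $i_{W*}\beta$ with $\beta\in K_0(W\times Z)$. Since $W\simeq\bP^1$, the restriction $b\in K_0(Z)$ of $\beta$ to $\{x\}\times Z$ does not depend on $x\in W(k)$.

For $W'\ne W$, transversality gives $\delta_{W'}(i_{W*}\beta)=(W\cdot W')\,b$. The same formula holds for $W'=W$. Indeed,
$$i_W^*i_{W*}\beta=\beta\cdot\big(1-[\cO_\cC(-W)|_W]\big),$$
and the last factor is $W\cdot W$ times the class of a point of $W$. Thus $\delta(i_{W*}\beta)=b\otimes\Delta(W)$, so $\delta$ induces the required map.
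\end{proof}

Extend $\cL$ to $\cC$ as the pullback of $\cO(2,-1)$. Then
$$\deg\cL=2(V_0+V_1+V_2)-(U_0+U_1+U_2).$$

\begin{lm}\label{char}
There is a homomorphism $f:\Phi\to\bQ/\bZ$ such that
$$f(V_0)=\tfrac49,\qquad f(V_1)=f(V_2)=\tfrac19,\qquad f(\deg\cL)=0 .$$
\end{lm}
\begin{proof}
Let $\Lambda\subset\bZ^I$ be spanned by the six lines. Define $f$ on $\Lambda$ by the stated values on the $V_i$, together with
$$f(U_0)=f(U_1)=\tfrac29,\qquad f(U_2)=-\tfrac19 .$$
Then $f(\deg\cL)=\frac{12}9-\frac39=0$ in $\bQ/\bZ$. Moreover $f$ kills the elements
\begin{equation}\label{rel}
U_0+U_1+U_2-3V_i,\qquad V_0+V_1+V_2-3U_i\qquad(i=0,1,2).
\end{equation}
These span the image of the Laplacian of the undivided graph $K_{3,3}$.

We claim that every element of $\Lambda\cap\operatorname{im}\Delta$ is an integral combination of the elements (\ref{rel}). Suppose that $\Delta(h)\in\Lambda$, and view $h$ as an integer-valued function on the vertices. Then $h$ is linear along each divided edge. After subtracting a constant, its restriction to the six original vertices is therefore $eh_1$, with $h_1$ integer-valued. Computing slopes, we see that $\Delta(h)$ is the Laplacian of $h_1$ on the undivided graph. This proves the claim.

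So $f$ is well defined on the image of $\Lambda$ in $\Phi$. It extends to $\Phi$ because $\bQ/\bZ$ is divisible.
\end{proof}

\subsection{The main theorem.}\label{mr}

\begin{Th}\label{main}
Let $S$ be the surface of \S\ref{surf}, with parameters $s$ and $t$.
\begin{enumerate}[(a)]
\item Let $k\subset\bC$ be an algebraically closed field with $s\in k$ and $t\notin k$. Let $Y$ be a smooth projective variety over $k$. Then $\overline{K_0(Y)}/3$ is a subquotient of $K_0(\cA_{Y_\bC})$.
\item Let $Y=E'\times E''$ be a product of two complex elliptic curves. Assume that $s,t,j(E'),j(E'')$ are algebraically independent over $\bQ$. Then $\cA_Y$ is a torsion subcategory of the derived category of the fourfold $S\times Y$, and $K_0(\cA_Y)$ is infinite.
\item Let $X$ be a smooth complex projective variety of dimension at most $3$. Then every torsion admissible subcategory of $D^b(X)$ has a finite Grothendieck group.
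\end{enumerate}
\end{Th}

By \S\ref{tors}, part (b) gives (\ref{mainintro}).

\begin{rem}
Part (a) already gives (\ref{mainintro}) on a fivefold, without using \cite{di}. Take for $Y$ a model of a very general principally polarized abelian threefold over a countable field $k$. The map $\kappa$ induces a surjection $\overline{K_0(Y)}/3\to\overline{\CH^2(Y)}/3$, and the target is infinite by (\ref{inf}).
\end{rem}

\subsection{Classes supported on a multiple fibre.}\label{fib}
Let $k$, $s$, $t$ and $Y$ be as in part (a). The curve $D$ is defined over $k$. We use the same letter for a morphism and for its product with the identity of $Y$.

The points $P_i=(\infty,\omega^i)$, $i=0,1,2$, form a $G$-orbit on $C$. Their stabilizer is $G_0=\mu_3\times1$, and $P_i=g^iP_0$ with $g=(1,\omega)$. The image of $\{P_0\}\times D$ in $S$ is a smooth curve isomorphic to
$$D'=D/G_0 .$$
Let $\iota:D'_\bC\to S$ be the inclusion. For $z\in K_0(D'\times Y)$ let $\tilde z\in K_0(D\times Y)$ be its pullback. Both of these groups are taken over $k$. Put $N=1+g^*+(g^2)^*$, and define two homomorphisms:
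\begin{align*}
\theta&:K_0(D'\times Y)\to K_0(\cA_{Y_\bC}), &\theta(z)&=\pi_{\cA_{Y_\bC}}(\iota_*z_\bC),\\
\rho&:K_0(D'\times Y)\to K_0(D\times Y)\otimes\bQ/\bZ, &\rho(z)&=\tilde z\otimes\tfrac13+N\tilde z\otimes\tfrac19 .
\end{align*}

\begin{pr}\label{key}
We have $\ker\theta\subset\ker\rho$. Hence the image of $\rho$ is a subquotient of $K_0(\cA_{Y_\bC})$.
\end{pr}
\begin{proof}
Let $\Omega\subset\bC$ be the algebraic closure of $k(t)$. The surface $S$, the bundles $\cE_j$ and the decomposition (\ref{kdec}) are defined over $\Omega$. Extension of scalars from $\Omega$ to $\bC$ is injective on $K_0$, because $\bC$ is a filtered union of finitely generated $\Omega$-algebras, each of which retracts onto $\Omega$. So if $\theta(z)=0$, there is a relation
$$\iota_*z=\sum_{j=1}^4[\cE_j]\boxtimes y_j$$
over $\Omega$. It holds over some finite extension of $k(t)$. Hence it holds over $K=k((\tau))$, with $\tau^e=t$ for a suitable $e$ and with $y_j\in K_0(Y_K)$.

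Pull this relation back along the \'etale map $q$. The preimage of $D'$ is the disjoint union of the curves $\{P_i\}\times D$. In view of (\ref{coll}) we obtain
\begin{equation}\label{up}
\sum_{i=0}^2[\cO_{P_i}]\boxtimes(g^{-i})^*\tilde z=[\cO]\boxtimes a+[\cL^{-1}]\boxtimes b
\end{equation}
in $K_0(\cC_K\times_kZ)$, where $Z=D\times Y$ and $a,b\in K_0(Z_K)$. Since $Z_R$ is regular, $a$ and $b$ extend to $Z_R$.

Now apply $(1\otimes f)\circ\spe$ to (\ref{up}). By Lemmas \ref{spec} and \ref{char}, the right side maps to $0$. The point $P_i$ extends to a section of $\cC$ which meets the special fibre at a smooth point of $V_i$. Writing $[\cO_{P_i}]=[\cO]-[\cO(-P_i)]$, we find that the left side maps to
$$\sum_{i=0}^2(g^{-i})^*\tilde z\otimes f(V_i)=\tilde z\otimes\tfrac13+N\tilde z\otimes\tfrac19=\rho(z).$$
Thus $\rho(z)=0$.
\end{proof}

\subsection{Proof of (a).}
Let $z$ be the pullback of a class $y\in K_0(Y)$. Then $N\tilde z=3\tilde z$, so $\rho(z)=\tilde z\otimes\frac23$. Restricting to $\{d\}\times Y$ for a point $d\in D(k)$ gives $y\otimes\frac23$. By (\ref{third}), these elements form a group isomorphic to $\overline{K_0(Y)}/3$. It remains to apply Proposition \ref{key}.

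\subsection{Isogenies of degree $3$.}
The cover $D\to D'$ has degree $3$, so pulling back along it could make cycles divisible by $3$. The next lemma shows that enough of them survive.

\begin{lm}\label{iso}
Let $E_1,E',E''$ be elliptic curves with algebraically independent $j$-invariants. Let $k\subset\bC$ be the algebraic closure of the field that these invariants generate, and put $Y=E'\times E''$. If $\phi:E_1\to E_2$ is an isogeny of degree $3$ over $k$, then
$$\phi^*:\CH^2(E_2\times Y)\longrightarrow\overline{\CH^2(E_1\times Y)}/3$$
has infinite image.
\end{lm}
\begin{proof}
Put $M_i=\overline{\CH^2(E_i\times Y)}$, and suppose that the image is finite. Then
$$\phi^*M_2\subset3M_1+F_1$$
for a finitely generated subgroup $F_1\subset M_1$.

Let $\hat\phi:E_2\to E_1$ be the dual isogeny, and let $k_0$ be the algebraic closure of $\bQ(j(E'),j(E''))$. Both $\phi$ and $\hat\phi$ define $k$-points of the modular curve $Y_0(3)$ that are generic over $k_0$. In each case $k$ is an algebraic closure of the residue field. So some automorphism of $k$ over $k_0$ carries $\phi$ to an isogeny isomorphic to $\hat\phi$. The surface $Y$ is defined over $k_0$, and Chow groups depend only on the underlying schemes. Therefore we also have
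$$\hat\phi^*M_1\subset3M_2+F_2$$
with $F_2$ finitely generated. Composing the two inclusions gives
\begin{equation}\label{nine}
[3]^*M_1\subset9M_1+F,
\end{equation}
where $F$ is finitely generated and $[3]$ is multiplication by $3$ on $E_1$.

Let $\Pi\subset M_1$ be the image of $\CH^2(Y)\oplus(\Pic E_1\otimes\Pic Y)$. The graph of $[3]$ minus three times the diagonal acts trivially on $\Pic^0E_1$. It is therefore linearly equivalent to a sum of fibres of the two projections of $E_1\times E_1$. It follows that $[3]^*w-3w\in\Pi$ for all $w\in M_1$. With (\ref{nine}) this yields
$$3M_1\subset9M_1+F+\Pi .$$
Each of $\CH^2(Y)$, $\Pic E_1$ and $\Pic Y$ is an extension of a finitely generated group by a divisible one, so $\Pi/9$ is finite. Hence $3M_1/9M_1$ is finite. Since $M_1$ is torsion free, $M_1/3$ is finite as well. This contradicts (\ref{inf}).
\end{proof}

\subsection{Proof of (b).}
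The category $\cA_Y$ is torsion by Proposition \ref{istors}. Let $k$ be the algebraic closure of $\bQ(s,j(E'),j(E''))$ in $\bC$, and regard $Y$ as a variety over $k$. By Proposition \ref{key} it suffices to show that $\rho$ has infinite image.

The involution $(u,v)\mapsto(v,u)$ preserves $D=C_s$. In the coordinates $x=uv$, $y=-u-v$ on $\operatorname{Sym}^2\bP^1=\bP^2$, the quotient is the plane cubic
$$E_1:\quad x^3+y^3+(1-s)=3xy .$$
After rescaling, this is a generic member of the Hesse pencil. So it is smooth, and $j(E_1)$ is a nonconstant rational function of $s$. Denote by $r:D\to E_1$ the double cover.

The group $G_0$ acts on $D$ by $(u,v)\mapsto(au,av)$. This action descends to the action $(x,y)\mapsto(a^2x,ay)$ on $E_1$. Its fixed points in $\bP^2$ are the three coordinate points, none of which lies on $E_1$. After choosing origins, $\phi:E_1\to E_2=E_1/G_0$ is thus an isogeny of degree $3$. The composite $\phi r$ factors through $D'$.

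Let $w\in\CH^2(E_2\times Y)$. Choose a class in $K_0(E_2\times Y)$ that $\kappa$ sends to $2w$, and let $z$ be its pullback to $D'\times Y$. Then
\begin{equation}\label{last}
(\kappa\otimes1)\,\rho(z)=2r^*\phi^*w\otimes\tfrac13+2Nr^*\phi^*w\otimes\tfrac19 .
\end{equation}
Let $\nu:D'\to D/G=\bP^1$ be the quotient by $g$. On $\CH^2(D'\times Y)$ we have $N=\nu^*\nu_*$. So $Nr^*\phi^*w$ is pulled back from
$$\CH^2(\bP^1\times Y)=\CH^2(Y)\oplus\Pic Y .$$
This group is finite modulo $9$. Hence the last term of (\ref{last}) takes only finitely many values as $w$ varies.

Apply $r_*$ to the first term on the right of (\ref{last}). The result is
$$4\phi^*w\otimes\tfrac13=\phi^*w\otimes\tfrac13 .$$
By (\ref{third}) and Lemma \ref{iso}, this takes infinitely many values. Therefore $\rho$ has infinite image.

\subsection{Proof of (c).}
A torsion subcategory has Grothendieck group contained in the $n$-torsion of $K_0(X)$ for some $n>0$. We show that this $n$-torsion is finite.

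Filter $K_0(X)$ by codimension of support. The $i$-th graded piece is the quotient of $\CH^i(X)$ by a subgroup killed by $(i-1)!$ for $i\geq 1$, and is $\CH^0(X)$ for $i=0$ (\cite{fu}, Example 15.3.6). For $i\le2$ the graded pieces are thus $\CH^0(X)$, $\Pic X$ and $\CH^2(X)$. All three have finite $n$-torsion, the last by (i) of \S\ref{cyc}.

If $\dim X=3$, the remaining piece is the quotient of $\CH_0(X)$ by a subgroup killed by $2$. Its $n$-torsion lies in the image of the $2n$-torsion of $\CH_0(X)$, which is finite by (i). This completes the proof of the theorem.

\bigskip

{\bf Notation.} $\pi_\cA$ \S\ref{tors}; $\overline A$, $\kappa$ \S\ref{cyc}; $C_t$, $C$, $D$, $G$, $S$, $q$ \S\ref{surf}; $\cL$, $\cE_j$, $\cA_Y$ \S\ref{cat}; $\cC$, $U_i$, $V_i$, $\Phi$, $\spe$, $f$ \S\ref{md}; $G_0$, $D'$, $N$, $\theta$, $\rho$ \S\ref{fib}.

\end{document}
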